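# On the singular fibers of elliptic K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all configurations of Kodaira fibers on complex elliptic K3 surfaces and, for each of them, all possible torsion parts of the Mordell–Weil group. There are 20759 configurations and 21708 pairs.

## 1. Introduction

Up to quadratic twist, the singular fibers of an elliptic surface are encoded in the ramification of its modulus function, and so they can be studied by means of plane graphs. In this paper we use such graphs to classify the configurations of singular fibers of elliptic K3 surfaces. All surfaces are complex, and all elliptic fibrations have a zero section.

Shimada [S1] listed the 3693 pairs $(\Sigma,G)$ formed by the (non-zero) $ADE$-type of the singular fibers of an elliptic K3 surface and the torsion part of its Mordell–Weil group. The $ADE$-type does not distinguish II from $2\mathrm I_1$, III from $\mathrm I_2+\mathrm I_1$, or IV from $\mathrm I_3+\mathrm I_1$. For the Kodaira types themselves, only necessary conditions are given in [S1, §2.3].

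We remove this ambiguity completely. Theorem 2.1 is the K3 analogue of Persson's list of the 279 configurations on rational elliptic surfaces ([Pe], [M]). Theorem 2.2 gives the torsion groups for every configuration.

Miranda and Persson [MP] settled the semistable case. The surfaces with four singular fibers were classified by Herfurtner [H], and the modulus functions with five exceptional points by van Hoeij and Kunwar [HK]. Later work on elliptic K3 surfaces concerns the connected components of the moduli for fixed $(\Sigma,G)$ [S2] and the monodromy groups ([HL], [LP]). To our knowledge, the full list of configurations has not been determined before.

The translation into a Hurwitz problem follows Miranda [M]. The use of skeletons, and of degeneration to a connected skeleton, follows Degtyarev [D]. We prove a form of this degeneration in which only poles of the modulus function collide (Theorem 4.1). This reduces the problem to a calculation with 33 small trivalent graphs, which was done by hand and is recorded below. The list of [S1] is used only for configurations without fibers of type II, III or IV.

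The results are stated in §2. We recall facts on modulus functions in §3 and prove the reduction to graphs in §4. Theorems 2.1 and 2.2 are proved in §5 and §6, and the configurations are counted in §7.

## 2. Main results

### 2.1. Configurations of singular fibers

A *configuration* $F$ is a formal sum of Kodaira types of singular fibers with total Euler number 24. Apply to $F$ the substitutions
$$\mathrm I_\nu^*\mapsto \mathrm I_\nu,\qquad \mathrm{IV}^*\mapsto \mathrm{II},\qquad \mathrm{III}^*\mapsto \mathrm{III},\qquad \mathrm{II}^*\mapsto \mathrm{IV},$$
and discard the terms $\mathrm I_0$. The result has the form
$$\Delta+\mathrm I_{\lambda_1}+\dots+\mathrm I_{\lambda_\ell},\qquad \Delta=x\,\mathrm{II}+y\,\mathrm{III}+z\,\mathrm{IV},$$
where $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ is a partition of an integer $n\ge0$. We call $(\Delta,\lambda)$ the *datum* of $F$, and put
$$k:=(2x+3y+4z+n)/6,\qquad r:=x+y+z,\qquad m:=k+2-r.$$
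Thus $F$ has $4-k$ starred fibers.

A partition $\mu$ is a *coarsening* of $\lambda$, and $\lambda$ is a *refinement* of $\mu$, if $\mu$ is obtained by grouping the parts of $\lambda$ and adding up each group. We allow $\mu=\lambda$. We write partitions as words, with `a`, `b`, …, `i` for $10,11,\dots,18$. For example, `b3211` is $(11,3,2,1,1)$, and `2^7` has seven parts equal to 2.

**Theorem 2.1.** *Let $F$ be a configuration with datum $(\Delta,\lambda)$.*

(1) *If $n=0$, then $F$ occurs on an elliptic K3 surface if and only if $y=0$ or $x=z=0$.*

(2) *If $n>0$, then $F$ occurs on an elliptic K3 surface if and only if the following hold:*

- (i) *$n\ge x+2z$, $n\ge y$ and $\ell\ge m$;*
- (ii) *$\lambda$ is not a coarsening of a partition in the row $(k,\Delta)$ of Table 2.1.*

Condition (ii) is void if there is no such row.

**Table 2.1.**
```
k  Δ       partitions
4  0       922222221 732222222 552222222 73333311 53333322
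           44333331 54444111 5554311 5553321 4444332 c81111
           a82211 993111 966111 883221 776211 775221 774321 666321
   II      2^11 33333331 4444411 555322 77332
   III     9222222 3333333 444441 88221 75522 74433 55551 55533
   IV      2^10 733331 443333 95411 85322 75332 66611 65441
           55541 55532
   2II     83333 44444 9722 6662
   II+IV   333333 7722 5544
   2IV     7522 7333 6631 5551
   3IV     3333 651 642
   II+3IV  55
   4IV     5111 332
3  0       7222221 5322222 3333321 744111 544311 444411 86211 55521
   II      2^8 53332 44431 7711 5551
   III     72222 33333 6621 5541 5532 4443
   IV      2^7 44411 33332 5531
   2II     752 743
   II+IV   552 444
   2IV     541 532
   3II     66
   II+2IV  44
   3IV     411 222
2  0       52221 43311 33222
   II      22222 3331
   III     522 441 333
   IV      2222 431
   2II     53
   II+IV   33
   2IV     31
1  0       321
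   II      22
```

### 2.2. Torsion parts of Mordell–Weil groups

Let $\mathcal G(F)$ be the set of torsion parts of the Mordell–Weil groups of elliptic K3 surfaces with configuration $F$. Suppose that $F$ contains II, III or IV. We say that $F$ is of *class* 2 if all its additive fibers are of type $\mathrm{III}$, $\mathrm{III}^*$ or $\mathrm I^*_\nu$ $(\nu\ge0)$, and of *class* 3 if they are all of type $\mathrm{IV}$ or $\mathrm{IV}^*$.

**Theorem 2.2.** *Let $F$ be a configuration that occurs on an elliptic K3 surface.*

(1) *If $F$ contains none of* II, III, IV, *then $\mathcal G(F)$ is the set of groups listed in* [S1] *for the $ADE$-type of $F$. (For $24\,\mathrm I_1$ it is $\{0\}$.)*

(2) *If $F$ contains one of them and is of neither class, then $\mathcal G(F)=\{0\}$.*

(3) *Let $F$ be of class $p$. If $n=0$, then $\mathcal G(F)=\{\mathbb Z/p\}$. If $n>0$, then $\mathcal G(F)\subset\{0,\mathbb Z/p\}$, and the following hold.*

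- (a) *$0\in\mathcal G(F)$ if and only if $t:=r+\#\{i : p\nmid\lambda_i\}\ge4$.*
- (b) *$\mathbb Z/p\in\mathcal G(F)$ if and only if $F\neq2\,\mathrm{IV}+\mathrm I_9+\mathrm I_3+2\,\mathrm I_2$ and $\lambda=\alpha\cup p\beta$ for two partitions $\alpha,\beta$ of the same integer $d\ge x+y+2z$.*

Here $\alpha\cup p\beta$ consists of the parts of $\alpha$ together with the parts of $\beta$ multiplied by $p$.

### 2.3. Miscellaneous facts

**Corollary 2.3.** *Exactly 20759 configurations occur on elliptic K3 surfaces. There are exactly 21708 pairs $(F,G)$ with $G\in\mathcal G(F)$.*

*Remark 2.4.* The list of [S1] and the conditions of [S1, §2.3] do not suffice for existence. The configuration $\mathrm{IV}+\mathrm I_9+\mathrm I_5+\mathrm I_4+2\,\mathrm I_1$ satisfies those conditions, and its type $A_8+A_4+A_3+A_2$ occurs with trivial torsion. By Theorem 2.1, the configuration does not occur.

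## 3. Modulus functions

We normalize the modulus function as $J=j/1728$. A non-constant rational function $J$ *realizes* $(\Delta,\lambda)$ if:

- its poles have orders $\lambda_1,\dots,\lambda_\ell$;
- it has exactly $x$ zeros of order $\equiv1$ and exactly $z$ zeros of order $\equiv2 \pmod 3$;
- $J-1$ has exactly $y$ zeros of odd order.

**Lemma 3.1** ([M]; [K, §4]). *Let $F$ be a configuration with $n>0$. A rational function is the modulus function of an elliptic K3 surface with configuration $F$ if and only if it realizes the datum of $F$.*

The *profile* of a rational function over a point is the partition formed by the local degrees at the preimages of that point. The first assertion below is also due to Miranda [M].

**Lemma 3.2.** *The profile of a rational function $\varphi$ over a point $c$ can be replaced by any refinement, without changing the profiles over a given finite set of other points. If $\varphi$ does not factor as $\psi\circ\theta$ for a given $\psi$, the new function can be chosen with the same property.*

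*Proof.* It suffices to split one part. Write the local monodromy at $c$ as $\sigma=\tau\sigma'$, where the transposition $\tau$ cuts one cycle of $\sigma$ as required. Assign $\sigma'$ to $c$, and assign $\tau$ to a general point near $c$. The monodromy remains transitive, and the genus remains 0 by the Hurwitz formula.

A factorization through $\psi$ is the same as a map to the general fiber of $\psi$ that commutes with all local monodromies. The monodromy of $\psi$ at the new point is trivial. Hence such a map for the new function is also one for $\varphi$. ∎

**Theorem 3.3.** *Consider partitions of $d$ satisfying the Hurwitz formula for a map $\mathbb P^1\to\mathbb P^1$. They are the profiles of a rational function with no other branching in each of the following cases.*

(1) (Thom [T]) *One of them is $(d)$.*

(2) (A consequence of Pakovich's list [Pa]) *There are three of them, the first has two parts, neither of the others is $(2,\dots,2)$, and these two do not form a pair $(l,\dots,l)$, $(h,1,\dots,1)$.*

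**Proposition 3.4.** *Every pair $(\Sigma,G)$ in the list of* [S1] *with $\Sigma\ne2E_8+A_2$ occurs on a surface without fibers of type* II, III *or* IV.

*Proof.* Take a surface with this pair. Let $M$ be the primitive closure of the lattice spanned by the zero section and the fiber components. By the local Torelli theorem, the small deformations keeping $M$ algebraic have $\delta=18-\operatorname{rank}\Sigma$ moduli. A very general one has Néron–Severi lattice $M$, and hence the same pair $(\Sigma,G)$; see [S1, §7].

Consider a configuration of type $\Sigma$ with $u\ge1$ fibers of type II, III or IV. If $J$ is non-constant, the surfaces with this configuration have $\delta-u$ moduli [K, §4]. If $J$ is constant, then $J\in\{0,1\}$. With $N$ singular fibers there are then $N-3$ moduli, whereas $\delta=2N-6$. Here $N\geq3$, and $N=3$ forces the configuration $2\,\mathrm{II}^*+\mathrm{IV}$, whose type was excluded. Thus a very general deformation has $u=0$. ∎

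## 4. Skeletons

### 4.1. Reduction to connected graphs

In this subsection $k$ may be any positive integer.

A *skeleton of type $\Delta$* is a finite bipartite graph in the sphere, possibly disconnected, with the following properties. Its black vertices have valency 1, 2 or 3, exactly $x$ of them having valency 1 and exactly $z$ having valency 2. Its white vertices have valency 1 or 2, exactly $y$ of them having valency 1.

The *degree* of a face is the number of its corners at black vertices. If there are $n$ edges, the degrees form a partition of $n$, the *face partition*. The number of vertices is
$$x+z+\frac{n-x-2z}{3}+y+\frac{n-y}{2}=n+2-m. \tag{4.1}$$
By Euler's formula, a skeleton with $c$ components has $m-1+c$ faces.

**Theorem 4.1.** *A datum $(\Delta,\lambda)$ with $n>0$ is realized by a rational function if and only if it satisfies condition* (i) *of Theorem 2.1 and, when $m\ge2$, $\lambda$ refines the face partition of a connected skeleton of type $\Delta$.*

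*Proof.* Suppose that the conditions hold. If $m\ge2$, the Riemann existence theorem gives a rational function whose inverse image of $[0,1]$ is the given skeleton. If $m\le1$, we use Theorem 3.3(1) and (4.1). They give a polynomial of degree $n$ whose profiles over 0 and 1 are the prescribed black and white valencies, and which has $1-m$ further simple branch points. In both cases Lemma 3.2 gives a function realizing $(\Delta,\lambda)$.

Conversely, let $J$ realize $(\Delta,\lambda)$. Clearly $n\ge x+2z$ and $n\ge y$. Put $\Gamma=J^{-1}([0,1])$, with black vertices over 0 and white vertices over 1. Each face maps properly onto $\mathbb P^1\setminus[0,1]$, so its degree is the sum of the orders of its poles. Hence the face partition is a coarsening of $\lambda$.

Split a black vertex of valency $v>3$ into two vertices carrying 3 and $v-3$ consecutive edges. Treat white vertices likewise, with 2 in place of 3. These operations can only merge faces. Repeating them, we get a skeleton $\Gamma$ of type $\Delta$ whose face partition is a coarsening of $\lambda$. In particular $\ell\ge m$.

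Suppose that $m\ge2$ and that $\Gamma$ is disconnected. Choose a face $R$ whose boundary meets at least two components. Since $R$ is not the only face, some edge $e$ separates $R$ from another face. This edge lies on a cycle.

Orient all edges from black to white, and take a black corner of $R$ on a component not containing $e$. Along one side of this corner $R$ lies to the left, and along the other it lies to the right. So that component has an edge $e'$ with $R$ on the same side as for $e$. Join these sides of $e$ and $e'$ by a thin band in $R$, and replace the two short sides of the band by its two long sides.

By the choice of $e'$, both new edges join a black vertex to a white one. The valencies are unchanged. Since $e$ lies on a cycle, the two components become one. The band joins different components, so it does not disconnect $R$, and the new face partition is a coarsening of the old one. We conclude by induction on the number of components. ∎

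### 4.2. Insertions

Two faces $A$ and $B$, possibly equal, are *adjacent* if they lie on the two sides of an edge. An *insertion* at $(A,B)$ subdivides such an edge by one white and one black vertex. It then attaches to the new black vertex a path of $w-2$ edges lying in $A$, where $w\in\{2,3,4\}$ is the *weight*. For $w\geq3$ we call this path a *twig*. The effect is as follows.

- The type $\Delta$ increases by IV, III or II for $w=2,3$ or $4$, respectively.
- The degree of $A$ increases by $w-1$ and that of $B$ by 1. If $A=B$, its degree increases by $w$.
- Adjacency is unchanged, except that $A$ becomes self-adjacent if $w\ge3$.

A *core* is either a connected skeleton of type 0, which we regard as a trivalent plane graph, or a circle without vertices. The circle has two adjacent faces of degree 0.

**Lemma 4.2.** *Every connected skeleton with $m\ge2$ faces is obtained from a core with $m$ faces by $r$ insertions, those of weight 2 being made last.*

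*Proof.* The skeleton is not a tree. Hence a bivalent black vertex has a bivalent white neighbor, and the two can be erased together. When no bivalent black vertex remains, each vertex of valency 1 is the end of a twig attached to a trivalent black vertex, and that insertion can be undone. ∎

### 4.3. Cores with at most five faces

A core with a face of degree 1 or 2 arises from a core with one face fewer by one of two operations at an adjacent pair $(A,B)$.

- Attach a stem ending in a loop inside $A$. This adds $(4,1)$ to the degrees of $(A,B)$, makes $A$ self-adjacent, and creates a face of degree 1 adjacent only to $A$.
- Insert a bigon into the edge. This adds $(2,2)$ and creates a face of degree 2 adjacent to $A$ and $B$.

Any other core with $3\le m\le5$ has a triangular face, because its degrees add up to $6m-12$. Contracting that face shows that the core is the tetrahedron `3333` or the prism `44433`. Starting from the circle, we obtain the following cores and adjacencies.

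- `411`, `9111`, `8211`: the largest face is adjacent to every face, including itself, and there are no other adjacencies.
- `6321`: the same, except that 3 and 2 are also adjacent.
- `5511`: the two 5's are self-adjacent and adjacent to each other, and each is adjacent to its own 1.
- `222`, `4422`, `3333`: no face is self-adjacent, and distinct faces are adjacent, except for the two 2's of `4422`.
- The 25 cores with five faces in Table 5.1.

We record adjacent pairs by their degrees. Thus `77` denotes a self-adjacent face, and `77'` denotes two distinct adjacent faces.

## 5. Making the list

We prove Theorem 2.1. If $n=0$, then $J$ is constant. It equals 0 if $x+z>0$, and 1 if $y>0$, so the condition in (1) is necessary. It is sufficient because the zeros of $g$ in $Y^2=X^3+g$ or $Y^2=X^3+gX$ can be prescribed freely.

Let $n>0$, and fix $(k,\Delta)$. By Lemma 3.1 and Theorem 4.1, we may assume that (i) holds and that $2\le m\le6$. Call a partition *forbidden* if it has at least $m$ parts and is a coarsening of an entry of the row $(k,\Delta)$. For $m\le5$ we prove two assertions.

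**(A)** A partition with $m$ parts is the face partition of a connected skeleton of type $\Delta$ if and only if it is not forbidden.

**(B)** If a partition with more than $m$ parts is not forbidden, then two of its parts can be merged so that the result is not forbidden.

All coarsenings with $m$ parts of a forbidden partition are forbidden. Hence (A), (B) and Theorem 4.1 imply Theorem 2.1 for $m\le5$. For $\Delta=0$, assertion (A) is read off from §4.3. For $\Delta\neq0$ we use Lemma 4.2.

*Step 1: (A) for $m=2$.* We make $k$ insertions into the circle. Without twigs, the result is $(k,k)$. If there are twigs and all lie in one face, the possible degrees of the other face are exactly $1,\dots,k$. This settles the case $x+y\le1$.

If $x+y\ge2$, we can also put the first two twigs, of weights $w_1,w_2$, in different faces. These faces are then self-adjacent, of degrees $w_1,w_2$. A further insertion of weight $w$ can add any of $0,1,w-1,w$ to the first face. For $k\le4$ we obtain every partition in one of these ways, with two exceptions. For 2II the results are `71`, `62`, `44`, so `53` is missing. For 3II only `66` is missing, and it arises from none of these three.

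*Step 2: (A) for $m=3$.* Making the insertions in all ways gives the following partitions. Those before the semicolon can be obtained from `411`, and those after it from `222`.
```
IV      611 521; 332
III     711 621 531; 432
II      811 721 541; 532
2IV     811 721 631 622; 442 433
III+IV  911 821 731 722 641 551; 632 542 533 443
II+IV   a11 921 831 822 741 651; 732 642 633 543
2III    a11 921 831 822 741 651; 732 642 633 552 543 444
II+III  b11 a21 931 922 841 751 661; 832 742 733 652 643 553 544
2II     c11 b21 a31 a22 941 851 761 644; 932 842 833 662 653 554
3IV     a11 921 831 822 741 732; 552 543 444
```
The missing partitions are exactly the forbidden ones.

For the other nine types with $r=3$, every partition occurs. The core `411` gives those ending in `1` or `22`. It also gives `662` for II+2IV, and `a44`, `882`, `774` for 3II. Each remaining partition arises by one insertion into a skeleton listed after a semicolon.

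*Step 3: (A) for $m=4$.* In each entry below, the six groups are obtained from the cores `9111`, `8211`, `6321`, `5511`, `4422`, `3333`, in this order. Each partition is recorded once. The fraction compares the number listed with the number of partitions of $n$ into four parts.
```
IV (15/23)
 b111 a211; 9311 9221; 8321 7421 7331 7322 6431; 7511 6611 6521;
 5522 5432; 4433
III (20/27)
 c111 b211 a311; a221 9411 9321; 8421 8331 8322 7521 7431 7332
 6531 6441; 8511 7611; 6522 6432 5442; 5433
II (20/34)
 d111 c211 a411; b311 b221 9511 9421; a321 9331 9322 7621 7531
 7432 6631 6541; 8611 8521; 7522 5542; 6433
2IV (30/34)
 d111 c211 b311 b221; a411 a321 a222; 9421 9331 9322 8521 8431
 8422 8332 7531 7441 7432 6541; 9511 8611 7711 7621 6622;
 6532 6442 6433 5542; 5533 5443 4444
III+IV (39/39)
 e111 d211 c311 c221 b411 b321; b222 a511 a421 a331 a322 9611
 9521; 9431 9422 9332 8531 8522 8441 8432 8333 7541 6641;
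 8711 8621 7721 7631 6551; 7622 7532 7442 6632 6542 5552;
 7433 6533 6443 5543 5444
II+IV (43/47)
 f111 e211 d311 d221 c411 b511 b421 a611; c321 c222 a521 a431
 a422 9711 9621; b331 b322 a332 9531 9441 9432 8631 7731 7641;
 8811 8721 8541 7551 6651; 9522 8622 8532 8442 7632 7542 6642
 6552 5553; 8433 7533 7443 6543 6444
2III (47/47)
 f111 e211 d311 d221 c411 c321 b511 b331 a611; c222 b421 b322
 a521 a431 a332 9711 9621; a422 9531 9441 9333 7641; 8811 8721
 8631 8541 7731 7551 6651; 9522 9432 8622 8532 8442 7722 7632
 7542 6642 6552 6444; 8433 7533 7443 6633 6543 5553 5544
II+III (54/54)
 g111 f211 e311 e221 d411 d321 c511 c421 b611 b431 a711; d222
 c331 c322 b521 b422 a621 a531 a441 a432 9811 9721; b332 a333
 7444 6661; 9631 9541 8821 8731 8641 8551 7741 7651; a522 9622
 9532 9442 8722 8632 8542 7732 7642 7552 6652 5554;
 9433 8533 8443 7633 7543 6643 6553 6544
2II (59/64)
 h111 g211 f311 f221 e411 d511 d421 b711 b441 a811; e321 e222
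 c611 c521 c431 c422 a721 a541 a442 9911 9821; d331 d322 c332
 b621 b531 b432 a631 9731 9632 8831 7661 7544; 9641 9551 8741
 8651 7751; b522 a622 a532 9542 8822 8732 8642 8552 8543 7742
 7652 7553 6554 5555; a433 9533 9443 7733 7643 6653 6644
```
The missing partitions are exactly the forbidden ones. The first three entries contain all results of a single insertion.

To confirm that the thirteen partitions missing for $r=2$ do not occur, undo the last insertion in all ways. For II+IV this insertion has weight 2. We reach either a partition missing for $r=1$, or one of the following. In each case a pair in parentheses would have to be adjacent, and it is not.
```
IV  7511(11') 7421(41) 7331(11) 7322(33,22') 6611(11)
    6521(61,52) 6431(44) 5522(55)
II  9421(41) 9331(11) 9322(33,22') 7621(61) 7522(55)
    6631(31,11) 6433(44) 5542(22)
```

*Step 4: (A) for $m=5$.* Here there is one insertion. We make it at every adjacent pair, in both orders. Table 5.1 records each result in the first row where it appears.

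**Table 5.1.**

| Core | Adjacent pairs | IV | III | II |
|---|---|---|---|---|
| e1111 | ee e1 | g1111 f2111 | h1111 g2111 f3111 | i1111 h2111 f4111 |
| d2111 | dd d2 d1 | e3111 e2211 | f2211 e4111 e3211 | g3111 g2211 e5111 e4211 |
| c3111 | cc c3 c1 | d4111 d3211 | d5111 d3311 | f3211 d6111 d4311 |
| c2211 | cc c2 c1 | d2221 | e2221 d4211 d3221 | f2221 d5211 d4221 |
| b3211 | bb b3 b2 b1 32 | c4211 c3311 c3221 b4311 | c5211 c4311 c3321 b5311 b4411 | e3311 e3221 c6211 c5311 c4321 b6311 b5411 |
| a5111 | aa 55 a5 a1 51 | c5111 b6111 b5211 a7111 a6211 | c6111 b7111 a8111 a7211 a6311 | b8111 a9111 a8211 a6411 |
| a4211 | aa a4 a2 a1 42 | b4221 a5311 | c4221 b6211 b4321 a5411 | b7211 b4421 a7311 a5511 |
| a3311 | aa a3 a1 33' | b3321 a4411 | b3331 | d3321 b4331 |
| a3221 | aa a3 a2 a1 32 | b3222 a4321 | c3222 b5221 b3322 a5321 a4421 | d3222 b6221 b5321 b4322 a6321 a5421 |
| 96111 | 99 66 96 91 61 | 98111 97211 | 99111 98211 97311 | c7111 99211 97411 |
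| 95211 | 99 55 95 92 91 51 | a5221 96221 | 97221 96321 | c5221 98221 96421 |
| 85221 | 88 85 82 81 52 | 95321 95222 86321 | a6221 a5222 95421 95322 87321 86421 | b5222 95521 95422 88321 86521 |
| 84321 | 88 84 83 82 81 43 42 | 94421 94331 94322 85421 85331 | a4331 a4322 94431 94332 86331 85521 85431 | 97321 95431 94432 87421 87331 85531 |
| 83322 | 88 83 82 32 | a3322 93332 84332 | a3332 85332 84432 | c3322 b3332 96322 95332 86332 85432 |
| 77211 | 77 77' 72 71 | 88211 87311 87221 | 87411 | a7221 87511 |
| 76311 | 77 66 76 73 71 63 61 | 96311 86411 77411 77321 | 96411 88311 86511 77511 77331 | 98311 86611 86431 77611 77431 |
| 75321 | 77 55 75 73 72 51 32 | 76322 75431 | 95331 77322 76332 75531 75441 | a5331 87322 76531 76432 75541 |
| 74331 | 77 74 73 71 43 33' | 84431 74441 | 84333 76431 | a4431 a4332 84433 76441 |
| 66411 | 66 66' 64 61 | 76511 76421 | 76611 | 96511 |
| 66222 | 66' 62 | 77222 | 87222 86322 76422 | 97222 76522 |
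| 65511 | 66 55 65 51 | 85511 66521 | 95511 76521 66531 | 66541 |
| 65421 | 66 65 64 61 54 52 42 | 75521 75422 66431 65531 | 85422 77421 75432 66621 66441 65541 | 77521 76621 75442 65551 |
| 64422 | 64 62 44' 42 | 74432 65522 65432 | 74442 66522 66432 65442 | 77422 65542 |
| 55332 | 55' 53 52 33' | 66332 65333 55442 | 75333 65532 65433 55542 | 85333 66532 65533 |
| 44433 | 44' 43 | 55433 54443 | 64443 55443 | 75433 74443 65443 |

The last three columns contain 65, 88 and 91 partitions. The numbers of partitions of 20, 21 and 22 into five parts are 84, 101 and 119. The missing 19, 13 and 28 partitions are exactly the forbidden ones.

*Step 5: proof of (B).* Let $\lambda$ be as in (B), and put $\mu=(\lambda_1+\lambda_2,\lambda_3,\dots)$. We may assume that $\mu$ is forbidden.

First suppose that $\Delta$ is II or IV and that all parts of $\mu$ are even. Since $\lambda$ is not forbidden, $\lambda_1$ and $\lambda_2$ are odd. Merging $\lambda_1$ with $\lambda_3$ gives a partition whose two largest parts are odd and distinct, and whose other parts are even. No forbidden partition in these rows has this form.

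In the other cases, we run through the forbidden $\mu$ with $\mu_1\ge2\mu_2$, and split $\mu_1$ into two parts that are at least $\mu_2$. The resulting partitions $\lambda$ that are not forbidden are the following.
```
k=4 II     843331 754411 753331 664411 553333 544333 5433331
    III    a32222 852222 762222 744222 654222 544422 543333 8322222
           7422222 6522222 5442222 72222222 63222222 54222222
    IV     643331 553331 533333 4333331
    2II    74333 65333 533333 443333
    II+IV  54333
    2IV    43333
    4IV    431 422 4211 3311 3221 41111 32111
k=3 0      832221 654111 652221 642222 633222 544221 543321 444222
           443331 6322221 6222222 5422221 4422222 4332222
           52222221 43222221
    II     44332 43333
    III    63222 54222 522222 432222
    3IV    321 3111 2211
k=2 0      43221 42222 322221
    III    3222
    2IV    211
```
For `444222` we take `64422`. In every other case, merging $\lambda_3$ with one of $\lambda_1,\lambda_2$ gives a partition that is not forbidden.

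*Step 6: $m=6$.* Then $k=4$ and $\Delta=0$, which is the semistable case of [MP]. By Proposition 3.4, $\lambda$ occurs if and only if $\sum A_{\lambda_i-1}$ is zero or appears in Table 1 of the arXiv version of [S1]. That table omits 87, 34, 11 and 3 partitions with 6, 7, 8 and 9 parts, and none with more parts. These 135 partitions are the coarsenings with at least six parts of the 19 entries in the first row of Table 2.1. This completes the proof of Theorem 2.1. ∎

## 6. Torsion sections

We prove Theorem 2.2. A configuration without II, III, IV is determined by its $ADE$-type, and $2\,\mathrm{II}^*+\mathrm I_3+\mathrm I_1$ does not occur. So (1) follows from Proposition 3.4.

The torsion group embeds into the component group of every additive fiber. This gives (2), and the inclusion $\mathcal G(F)\subset\{0,\mathbb Z/p\}$ in (3). If $F$ is of class $p$ and $n=0$, the surface has an equation $Y^2=X^3+gX$ for $p=2$, or $Y^2=X^3+g^2$ for $p=3$. In both cases $X=0$ gives a section of order $p$.

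From now on, $F$ is of class $p$ and $n>0$. Let $J_p:X_0(p)\to\mathbb P^1$ be the natural map. Its skeleton is obtained from the circle by one insertion of weight $p+1$. The faces have degrees $p$ and 1, and the twig ends at the elliptic point $\varepsilon$.

The generic fiber has a rational subgroup of order $p$ if and only if $J=J_p\circ\varphi$ for some $\varphi$. Such a subgroup consists of sections. This is clear for $p=2$. For $p=3$, every local monodromy has order 1 or 3 modulo 3, and so acts trivially on the subgroup. Hence *the torsion is $\mathbb Z/p$ if and only if $J$ factors through $J_p$.*

### 6.1. Proof of (b)

Let $\varphi$ have degree $d$. Let $\alpha,\beta,\gamma$ be its profiles over the simple pole of $J_p$, the pole of order $p$, and $\varepsilon$. Then $J_p\circ\varphi$ realizes $(\Delta,\lambda)$ if and only if $\lambda=\alpha\cup p\beta$ and the following holds.

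- For $p=2$, $\gamma$ has exactly $y$ odd parts.
- For $p=3$, $\gamma$ has exactly $x$ parts $\equiv1$ and $z$ parts $\equiv2\pmod3$.

In particular $d\ge x+y+2z$ is necessary.

Conversely, let $\alpha,\beta,d$ be as in (b). For $p=2$ we have $d=2k-y$ and $y\le k$. We take $\gamma$ with $k-y$ parts 2 and $y$ parts 1. For $p=3$ we have $k=4-x$, $d=6-2x-z$ and $z\ge1$. Thus $(x,z)$ is $(0,1)$, $(0,2)$ or $(1,1)$, and we take $\gamma$ to be `32`, `22` or `21`, respectively.

In all cases $2\le m\le5$, and $\gamma$ has $d+2-m$ parts. By Lemma 3.2, we may coarsen $\alpha$ and $\beta$ until they have $m$ parts in total. Then $\alpha,\beta,\gamma$ satisfy the Hurwitz formula.

If $\alpha$ or $\beta$ is $(d)$, Theorem 3.3(1) applies. Otherwise one of them has exactly two parts, and $\gamma$ is `221`, `2211`, `2221`, `32` or `22`. Theorem 3.3(2) covers the first four cases.

Let $\gamma$ be `22`, so that $F$ has two fibers IV and $d=m=4$. We can coarsen so that $\alpha$ or $\beta$ becomes $(4)$, unless both had exactly two parts at the outset. In that case $\gamma$ is forced, and $\varphi$ can have no further branching. The pairs (`22`, `22`) and (`31`, `31`) are realized in the Klein four-group and the alternating group on four letters. A mixed pair is impossible, since a product of two double transpositions on four letters is never a 3-cycle. The mixed pairs give $\lambda=$ `6631`, which does not occur at all, and $\lambda=$ `9322`, which has no other decomposition. The latter is the stated exception. ∎

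### 6.2. Proof of (a)

Modulo $p$, exactly $t$ local monodromies are non-trivial, and they have order $p$. If there is no section of order $p$, they fix no common non-zero vector, and so generate $\mathrm{SL}_2(\mathbb F_p)$. The non-zero $p$-torsion points then form a connected cover of degree $p^2-1$. The Hurwitz formula gives $t(p-1)^2\ge2(p^2-2)$, that is, $t\ge4$.

Conversely, let $t\ge4$. If $\mathbb Z/p\notin\mathcal G(F)$, there is nothing to prove. So let $\lambda=\alpha\cup p\beta$ be as in (b). Merge parts within $\alpha$ and within $\beta$ as long as $t\geq4$ holds and at least $m$ parts remain. By Lemma 3.2, it suffices to realize the resulting partition $\mu$ by a function that does not factor through $J_p$.

*Case $p=3$.* The possible $\mu$ are `f2111`, `c3221`, `96221` for $\Delta=\mathrm{IV}$; `c211`, `9322`, `6622` for $\Delta=2\,\mathrm{IV}$; and `921` for $\Delta=\mathrm{II}+\mathrm{IV}$. They arise, in this order, from
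```
e1111  b3211  95211  b111  8321  6521  811
```
by an insertion of weight 2 along a face of degree 1. The new bivalent black vertex then borders a face of degree 2. If the function factored through $J_3$, this vertex would lie over $\varepsilon$, and the faces around it would have degrees divisible by 3. So it does not factor.

*Case $p=2$.* There is no $\mu$ with $k=1$. For $k=2$, $\mu$ is `6111` with $y=1$, or `411` with $y=2$. These refine the realizable partitions `711` and `51`, which are not of the form $\alpha\cup2\beta$ with $|\alpha|=|\beta|$.

For $k=3,4$, all possible $\mu$ are listed below. The notation `μ ← ν(AB)` means an insertion of weight 3 at $(A,B)$ into the skeleton $\nu$ of §5. For `84` we use the skeleton `63` constructed here.
```
k=3 y=1  a311 ← 9111(19)
    y=2  831 ← 711(17)
    y=3  63 ← 33(33)
k=4 y=1  e4111 ← d2111(2d)   e3211 ← d2111(1d)   c5211 ← b3211(3b)
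         c3321 ← b3211(1b)   a5411 ← a3311(33')  a4331 ← 74331(77)
         86511 ← 76311(37)   86331 ← 76311(17)
    y=2  c411 ← b211(2b)     c321 ← b211(1b)     a521 ← 9321(39)
         a332 ← 9321(19)     8541 ← 7431(37)     8433 ← 5433(55)
         6651 ← 6531(35)     6633 ← 5433(45)
    y=3  a41 ← 921(29)  a32 ← 921(19)  852 ← 732(37)  654 ← 543(35)
    y=4  84 ← 63(63)
```
Suppose that the function of one of these skeletons factors through $J_2$. Then every edge borders a face lying over the face of degree 2. Such faces have even degrees, with sum $2d$, and they include all self-adjacent faces.

For `e4111`, `c411`, `a41` and `84`, the self-adjacent faces have total degree greater than $2d$. In every other case some edge has a face of odd degree on each side. Either way we have a contradiction. ∎

## 7. Counting

We prove Corollary 2.3. A configuration with a given datum is specified by choosing a sub-multiset of at most $4-k$ fibers of the datum to be starred. The remaining stars become fibers $\mathrm I_0^*$. Counting the data with $n>0$ with this weight gives the following numbers.

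| $k$ | 4 | 3 | 2 | 1 | total |
|---|---|---|---|---|---|
| satisfying (i) | 10209 | 9085 | 2254 | 119 | 21667 |
| excluded by (ii) | 274 | 456 | 220 | 14 | 964 |
| occurring | 9935 | 8629 | 2034 | 105 | 20703 |

The configurations with $n=0$ correspond to the 47 partitions of 12 into parts $\le5$ and the 10 partitions of 8 into parts $\le3$, with $4\,\mathrm I_0^*$ counted twice. The total is $20703+56=20759$.

By Proposition 3.4, the configurations without II, III, IV correspond to the 3279 types of [S1], with $2E_8+A_2$ removed and the zero type added. They give 3693 pairs.

Each of the other 17480 configurations has one torsion group, or two if the conditions of both (a) and (b) hold. In class 3 there are $20+13+6$ with two groups, for $\Delta=\mathrm{IV}$, $2\,\mathrm{IV}$, $\mathrm{II}+\mathrm{IV}$. In class 2, listed by increasing $y$, there are $111+81+45+23$ for $k=4$, then $87+73+40$ for $k=3$, and $19+17$ for $k=2$. These add up to 535, and $3693+17480+535=21708$. ∎

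*Remark 7.1.* The calculation admits two checks against earlier work. For Euler number 12, the rows $k\le2$ of Table 2.1 give $224+54+1=279$ configurations, which is Persson's number. Counting the configurations without II, III, IV directly from Theorem 2.1 gives 3279, in agreement with the number deduced above from [S1].

## References

[D] A. Degtyarev, *Zariski k-plets via dessins d'enfants*, arXiv:0710.0279.

[H] S. Herfurtner, *Elliptic surfaces with four singular fibres*, Math. Ann. 291 (1991), 319–342.

[HK] M. van Hoeij and V. J. Kunwar, *Classifying (almost)-Belyi maps with five exceptional points*, arXiv:1604.08158.

[HL] K. Hulek and M. Lönne, *Moduli of elliptic K3 surfaces: monodromy and Shimada root lattice strata*, arXiv:2101.12689.

[K] R. Kloosterman, *Higher Noether–Lefschetz loci of elliptic surfaces*, arXiv:math/0501454.

[LP] M. Lönne and M. Penegini, *On elliptic K3 surfaces and dessins d'enfants*, arXiv:2312.13916.

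[M] R. Miranda, *Persson's list of singular fibers for a rational elliptic surface*, Math. Z. 205 (1990), 191–211.

[MP] R. Miranda and U. Persson, *Configurations of $I_n$ fibers on elliptic K3 surfaces*, Math. Z. 201 (1989), 339–361.

[Pa] F. Pakovich, *Solution of the Hurwitz problem for Laurent polynomials*, arXiv:math/0611776.

[Pe] U. Persson, *Configurations of Kodaira fibers on rational elliptic surfaces*, Math. Z. 205 (1990), 1–47.

[S1] I. Shimada, *On elliptic K3 surfaces*, Michigan Math. J. 47 (2000), 423–446; version with tables, arXiv:math/0505140.

[S2] I. Shimada, *Connected components of the moduli of elliptic K3 surfaces*, arXiv:1610.04706.

[T] R. Thom, *L'équivalence d'une fonction différentiable et d'un polynôme*, Topology 3, suppl. 2 (1965), 297–307.
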